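# MANY DIFFERENT VALUES FOR ALL FOUR CARDINAL CHARACTERISTICS OF YORIOKA IDEALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a ccc iteration with restricted memory, we show that the additivity, covering, uniformity and cofinality numbers of arbitrarily many Yorioka ideals can be prescribed simultaneously. For regular values, we obtain every pattern compatible with $\mathrm{non}(\mathcal M)\le\mathrm{cov}(\mathcal M)$. In particular, there can be continuum many different cofinality numbers, and the existence of continuum many different additivity numbers is equiconsistent with an inaccessible cardinal. We also compute the additivity and cofinality of every Yorioka ideal in ZFC in terms of localisation cardinals.

## 1. Introduction

Every increasing function $f\in\omega^\omega$ determines a *Yorioka ideal* $\mathcal I_f$, and with it four cardinal characteristics. This paper is about how freely these four cardinals can vary with $f$. We begin with the definitions.

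**Notation 1.1.** "Increasing" always means strictly increasing, and $\mathrm{id}$ is the identity on $\omega$.

1. For $\sigma\in(2^{<\omega})^\omega$, let $\mathrm{ht}_\sigma(i):=|\sigma(i)|$ and $[\sigma]_\infty:=\{y\in2^\omega\mid\exists^\infty i\colon\sigma(i)\subseteq y\}$.
2. We write $f\ll g$ if, for each $m$, $f(i^m)\le g(i)$ for almost all $i$.
3. For $b,h\in\omega^\omega$, let $\prod b:=\prod_n b(n)$ and $\mathcal S(b,h):=\prod_n[b(n)]^{\le h(n)}$. We write $x\in^*\varphi$ (*$\varphi$ localises $x$*) if $x(n)\in\varphi(n)$ for almost all $n$, and $x\in^\infty\varphi$ if this holds for infinitely many $n$.

**Definition 1.2** (Yorioka [Yor02]). For increasing $f$, let $\mathcal I_f$ consist of the sets contained in $[\sigma]_\infty$ for some $\sigma$ with $\mathrm{ht}_\sigma\gg f$.

Each $\mathcal I_f$ is a $\sigma$-ideal of null sets, and their intersection is the strong measure zero ideal [Yor02]. As usual, $\mathcal N$ and $\mathcal M$ denote the null and the meagre ideal.

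**Definition 1.3.** The *localisation cardinals* are $\mathfrak v^\forall_{b,h}$, the least size of a subset of $\prod b$ not localised by a single member of $\mathcal S(b,h)$, and $\mathfrak c^\forall_{b,h}$, the least number of members of $\mathcal S(b,h)$ needed to localise all of $\prod b$. Replacing $\in^*$ by $\in^\infty$ gives the *anti-localisation cardinals* $\mathfrak v^\exists_{b,h}$ and $\mathfrak c^\exists_{b,h}$.

Kamo and Osuga [KO14] forced infinitely many different values of $\mathrm{cov}(\mathcal I_f)$. Klausner and Mejía [KM22] proved, under CH, that for any cardinals $\kappa_\alpha=\kappa_\alpha^{\aleph_0}$ ($\alpha<\omega_1$) one can force $\mathfrak v^\exists_{c_\alpha,h_\alpha}=\mathrm{non}(\mathcal I_{f_\alpha})=\mathfrak c^\forall_{a_\alpha,d_\alpha}=\kappa_\alpha$ for suitable parameters. The strongest earlier result we know of is due to Cardona, Klausner and Mejía [CKM24]. In their model, $\mathrm{cov}(\mathcal I_f)$, $\mathrm{non}(\mathcal I_f)$ and the four cardinals of Definition 1.3 each take continuum many values.

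Much less was known about the other two characteristics. Kamo and Osuga [KO08] proved
$$\mathrm{add}(\mathcal I_f)\le\mathfrak b\qquad\text{and}\qquad\mathfrak d\le\mathrm{cof}(\mathcal I_f),\tag{1.1}$$
and Cardona and Mejía [CM19] forced $\mathrm{add}(\mathcal N)<\mathrm{add}(\mathcal I_f)<\mathrm{cof}(\mathcal I_f)<\mathrm{cof}(\mathcal N)$ for a given $f$. The following problems are from [KM22, Questions C and D].

**Question A.** *Can $\mathrm{add}(\mathcal I_f)$, or $\mathrm{cof}(\mathcal I_f)$, take two different values? Infinitely many?*

**Question B.** *Can there be, at the same time, continuum many values of each of $\mathrm{cov}(\mathcal I_f)$ and $\mathrm{non}(\mathcal I_f)$, and infinitely many of each of $\mathrm{add}(\mathcal I_f)$ and $\mathrm{cof}(\mathcal I_f)$?*

The answer to Question B is no (Corollary 2.6). The answer to Question A is yes, in the following strong form.

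**Main Theorem.** *Let $\nu$ be a regular uncountable cardinal, and let $\langle(\theta_\alpha,\eta_\alpha,\kappa_\alpha,\lambda_\alpha)\mid\alpha\in A\rangle$ be a non-empty family of quadruples of cardinals such that, for all $\alpha,\beta\in A$,*

- *$\theta_\alpha$ and $\eta_\alpha$ are regular and uncountable,*
- *$\theta_\alpha\le\eta_\beta\le\nu\le\kappa_\beta\le\lambda_\alpha$, and*
- *$\kappa_\alpha^{<\nu}=\kappa_\alpha$ and $\lambda_\alpha^{<\nu}=\lambda_\alpha$.*

*Let $\mu=\mu^{\aleph_0}$ be at least $|A|$ and at least every $\lambda_\alpha$. Then some ccc poset forces that $\mathfrak c=\mu$, that $\mathrm{add}(\mathcal M)=\mathrm{cof}(\mathcal M)=\nu$, and that for each $\alpha\in A$ there are increasing functions $f_\alpha,a_\alpha,d_\alpha$ with*
$$\begin{aligned}
\mathrm{add}(\mathcal I_{f_\alpha})&=\theta_\alpha,&\qquad \mathfrak v^\forall_{a_\alpha,d_\alpha}=\mathrm{cov}(\mathcal I_{f_\alpha})=\mathfrak c^\exists_{a_\alpha,d_\alpha}&=\eta_\alpha,\\
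\mathrm{cof}(\mathcal I_{f_\alpha})&=\lambda_\alpha,& \mathfrak v^\exists_{a_\alpha,d_\alpha}=\mathrm{non}(\mathcal I_{f_\alpha})=\mathfrak c^\forall_{a_\alpha,d_\alpha}&=\kappa_\alpha.
\end{aligned}$$

For $\nu=\aleph_1$ this yields the equalities of [KM22], with neither CH nor a bound on $|A|$. For regular values, the theorem covers every pattern that can occur in a model of $\mathrm{non}(\mathcal M)\le\mathrm{cov}(\mathcal M)$ (Corollary 5.6). Unlike the posets of [KM22, CKM24], ours is not $\omega^\omega$-bounding, and it cannot place a covering number above a uniformity number, as [CKM24] does.

The first ingredient of the proof is a theorem of ZFC.

**Theorem 1.4.** *For every increasing $f$,*
$$\mathrm{add}(\mathcal I_f)=\min\{\mathfrak b,\mathfrak v^\forall_{2^f,\mathrm{id}}\}\qquad\text{and}\qquad\mathrm{cof}(\mathcal I_f)=\max\{\mathfrak d,\mathfrak c^\forall_{2^f,\mathrm{id}}\}.$$

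A lower bound of this kind for the additivity, with its dual, is in [CM19, Theorem 3.12]. The new part is the converse.

The second ingredient is a finite support iteration of localisation forcings, in which each iterand sees only some of the earlier generic reals. Such iterations, and the use of their automorphisms, go back to Shelah [She00] and Mildenberger and Shelah [MS00]; see also [GKMS21]. We combine them with counting arguments derived from the $(\rho,\pi)$-linkedness of [KO14, BM14] and from the bigness lemma of [KM22].

Section 2 contains the ZFC results. Section 3 treats a single iterand, and section 4 constructs the parameters. The Main Theorem and its corollaries are proved in section 5, and section 6 lists what remains open.

## 2. Yorioka Ideals and Localisation

**Definition 2.1.** For a relational system $\mathbf R=\langle X,Y,\sqsubset\rangle$, let $\mathfrak b(\mathbf R)$ be the least size of a subset of $X$ with no $\sqsubset$-bound in $Y$, and $\mathfrak d(\mathbf R)$ the least size of a subset of $Y$ containing a bound for each member of $X$. We write $\mathbf R\preceq_{\mathrm T}\mathbf R'$ if there are maps $F\colon X\to X'$ and $G\colon Y'\to Y$ such that $F(x)\sqsubset'y'$ implies $x\sqsubset G(y')$. We write $\mathbf R\trianglelefteq\mathbf R'$ for the weaker statement that $\mathfrak b(\mathbf R')\le\mathfrak b(\mathbf R)$ and $\mathfrak d(\mathbf R)\le\mathfrak d(\mathbf R')$.

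We identify $\mathcal I_f$ with $\langle\mathcal I_f,\mathcal I_f,\subseteq\rangle$ and put $\mathbf{Lc}(b,h):=\langle\prod b,\mathcal S(b,h),\in^*\rangle$. The number $2^n$ is identified with the set of binary strings of length $n$.

The next two facts are standard (cf. [GS93]).

**Lemma 2.2.**

(a) *Let $u\colon\omega\to\omega$ be finite-to-one. If $\prod_{u(n)=k}b(n)\le b'(k)$ for almost all $k$, and $h'(u(n))\le h(n)$ for almost all $n$, then $\mathbf{Lc}(b,h)\preceq_{\mathrm T}\mathbf{Lc}(b',h')$.*

(b) *Let $a,b,c\geq1$ and let $\mathfrak d(\mathbf R)$ be infinite. If $\mathbf{Lc}(a,b)\trianglelefteq\mathbf R$ and $\mathbf{Lc}(b,c)\trianglelefteq\mathbf R$, then $\mathbf{Lc}(a,c)\trianglelefteq\mathbf R$.*

*Proof.* For (a), code $x{\restriction}u^{-1}[\{k\}]$ by an element of $b'(k)$.

For (b), given $\varphi\in\mathcal S(a,b)$, fix maps $e_k\colon b(k)\to a(k)$ whose ranges contain $\varphi(k)$. If $x\in^*\varphi$, there is $x'\in\prod b$ with $e_k(x'(k))=x(k)$ for almost all $k$. Whenever $x'\in^*\psi\in\mathcal S(b,c)$, the slalom $\langle e_k[\psi(k)]\mid k<\omega\rangle$ localises $x$. Hence $\mathfrak v^\forall_{a,c}\ge\min\{\mathfrak v^\forall_{a,b},\mathfrak v^\forall_{b,c}\}$ and $\mathfrak c^\forall_{a,c}\le\mathfrak c^\forall_{a,b}\cdot\mathfrak c^\forall_{b,c}$. $\square$

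Fix an increasing $f$, and note that $f(m)-f(n)\ge m-n$ for $m\ge n$. Let $w(0):=1$ and $w(n):=2^{\lceil\log_2n\rceil^2}$ for $n\geq1$.

**Lemma 2.3** (coding). $\mathbf{Lc}(2^f,w)\preceq_{\mathrm T}\mathcal I_f$.

*Proof.* Put $r(n):=2\lceil\log_2n\rceil$. For $n\ge4$ we have $r(n)+f(n)\le f(n^2)\le f(w(n))$. Given $x\in\prod2^f$ and $n\ge4$, let $E_n$ be the set of strings of length $f(w(n))$ of the form
$$u^\frown x(n)^\frown\langle0,\dots,0\rangle\qquad\text{with }|u|=r(n).$$
Let $\sigma$ list $E_4,E_5,\dots$ in this order. The members of $E_n$ are listed at places $i\le n\cdot4n^2\le n^4$. For each $m$, eventually $w(n)\ge n^{4m}$, so $\mathrm{ht}_\sigma\gg f$. Put $F(x):=[\sigma]_\infty$.

Given $Z\in\mathcal I_f$, choose $\sigma'$ and $i_0\ge4$ such that $Z\subseteq[\sigma']_\infty$ and $|\sigma'(i)|\ge f(i^2)$ for $i\ge i_0$. For $n\geq4$, let $\varphi(n)$ consist of the strings which occupy the positions $[r(n),r(n)+f(n))$ in some $\sigma'(i)$ with $i<w(n)$. Put $\varphi(n):=\varnothing$ for $n<4$, and $G(Z):=\varphi\in\mathcal S(2^f,w)$.

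Assume that $x(n)\notin\varphi(n)$ for infinitely many $n$. We find a point of $F(x)\smallsetminus Z$. Let $U:=\bigcup_{i\ge i_0}[\sigma'(i)]$, where $[t]$ denotes the set of reals extending $t$. Call a string $t$ *good* if $[t]\smallsetminus U$ has positive measure. The empty string is good.

**Claim.** *Every good $t$ has a good extension in $E_n$ for arbitrarily large $n$.*

Take $n\ge i_0$ such that $x(n)\notin\varphi(n)$, $r(n)\ge|t|$, and $n2^{-r(n)}$ is less than the measure of $[t]\smallsetminus U$. Then some $z\in[t]\smallsetminus U$ satisfies $z{\restriction}r(n)\not\subseteq\sigma'(i)$ for all $i<n$. Let $t'$ be the member of $E_n$ beginning with $z{\restriction}r(n)$. There are three ranges of $i\geq i_0$ to consider.

- If $i<n$, then $\sigma'(i)$ is incompatible with $z{\restriction}r(n)$, by the choice of $z$ and because $z\notin U$.
- If $n\le i<w(n)$, then $|\sigma'(i)|\ge r(n)+f(n)$. As $x(n)\notin\varphi(n)$, the string $\sigma'(i)$ is incompatible with $t'$.
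- If $i\ge w(n)$, then $|\sigma'(i)|\ge f(i^2)\ge f(w(n))+i^2-w(n)\ge|t'|+i$.

So the relative measure of $U$ in $[t']$ is at most $\sum_{i\ge w(n)}2^{-i}<1$. This proves the claim.

Iterating the claim, we get $y\in F(x)$ all of whose initial segments are good. Since $U$ is open, $y\notin U$, and so $y\notin Z$. $\square$

The following is a form of [CM19, Theorem 3.12]. Let $\hat f(n):=f(n^n)$.

**Lemma 2.4.** $\min\{\mathfrak b,\mathfrak v^\forall_{2^{\hat f},\mathrm{id}}\}\le\mathrm{add}(\mathcal I_f)$ *and* $\mathrm{cof}(\mathcal I_f)\le\max\{\mathfrak d,\mathfrak c^\forall_{2^{\hat f},\mathrm{id}}\}$.

*Proof.* Given $\sigma$ with $\mathrm{ht}_\sigma\gg f$, choose $e_\sigma\in\omega^\omega$ such that $|\sigma(i)|\ge f(i^m)$ whenever $i\ge e_\sigma(m)$. Let $x_\sigma(i)$ be $\sigma(i)$, cut or padded to length $\hat f(i)$.

Given $e\in\omega^\omega$ and $\varphi\in\mathcal S(2^{\hat f},\mathrm{id})$, let $m(i)$ be the largest $m\le i$ with $e(m)\le i$ (or $0$ if there is none). Then $m(i)\to\infty$. Let $\sigma'$ list, at the places in $[i^2,(i+1)^2)$, strings of length $f(i^{m(i)})$ which include the restrictions of all members of $\varphi(i)$. Since $(i+1)^2\le i^3$ for $i\ge3$, we have $\mathrm{ht}_{\sigma'}\gg f$.

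If $e_\sigma\le^*e$ and $x_\sigma\in^*\varphi$, then for almost all $i$ one of the strings listed for $i$ is an initial segment of $\sigma(i)$. Thus $[\sigma]_\infty\subseteq[\sigma']_\infty$, and both inequalities follow. $\square$

*Proof of Theorem 1.4.* Let $n_0:=4$ and $n_{k+1}:=2^{f(n_k)}\ge2^{n_k}$. Put $\mathbf C:=\mathbf{Lc}(\langle n_{k+1}\rangle_k,\langle n_k\rangle_k)$; clearly $\mathfrak d(\mathbf C)$ is infinite. We show that
$$\mathbf C\preceq_{\mathrm T}\mathbf{Lc}(2^f,\mathrm{id})\preceq_{\mathrm T}\mathbf{Lc}(2^{\hat f},\mathrm{id})\trianglelefteq\mathbf C\trianglelefteq\mathcal I_f.$$
Together with Lemma 2.4 and (1.1), this proves the theorem. The first two relations are instances of Lemma 2.2 (a).

For the third, recall that $n^n\le2^{2^n}$. For $n<n_{k+1}$ we therefore have $2^{\hat f(n)}\le2^{f(n_{k+3})}=n_{k+4}$, and so $\prod_{n<n_{k+1}}2^{\hat f(n)}\le n_{k+6}$. Grouping the coordinates in $[n_k,n_{k+1})$ gives
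$$\mathbf{Lc}(2^{\hat f},\mathrm{id})\preceq_{\mathrm T}\mathbf{Lc}(\langle n_{k+6}\rangle_k,\langle n_k\rangle_k).$$
The latter system is $\trianglelefteq\mathbf C$, by Lemma 2.2 (b) applied to shifts of $\mathbf C$.

For the fourth, the coordinates $n_k$ witness $\mathbf{Lc}(\langle n_{k+1}\rangle_k,\langle w(n_k)\rangle_k)\preceq_{\mathrm T}\mathbf{Lc}(2^f,w)$. The coordinates $m_k:=\lceil\log_2n_k\rceil^2$ witness $\mathbf{Lc}(\langle w(n_k)\rangle_k,\langle n_k\rangle_k)\preceq_{\mathrm T}\mathbf{Lc}(2^f,w)$, because $2^{f(m_k)}\ge w(n_k)$ and, eventually, $w(m_k)\le n_k$. Now apply Lemma 2.3 and Lemma 2.2 (b). $\square$

**Corollary 2.5.** *If $f\le^*g$ are increasing, then $\mathrm{add}(\mathcal I_g)\le\mathrm{add}(\mathcal I_f)$ and $\mathrm{cof}(\mathcal I_f)\le\mathrm{cof}(\mathcal I_g)$. Moreover,*
$$\min_f\mathrm{add}(\mathcal I_f)=\mathrm{add}(\mathcal N)\qquad\text{and}\qquad\sup_f\mathrm{cof}(\mathcal I_f)=\mathrm{cof}(\mathcal N).$$

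*Proof.* Combine Theorem 1.4 with Lemma 2.2 (a) and with the known equalities $\mathrm{add}(\mathcal N)=\min(\{\mathfrak b\}\cup\{\mathfrak v^\forall_{b,\mathrm{id}}\mid b\in\omega^\omega\})$ and $\mathrm{cof}(\mathcal N)=\sup(\{\mathfrak d\}\cup\{\mathfrak c^\forall_{b,\mathrm{id}}\mid b\in\omega^\omega\})$ (see [KM22, section 1] and [CM19]). $\square$

Monotonicity was previously known when $f(n+1)-f(n)\le g(n+1)-g(n)$ for almost all $n$ (Kamo; see [CM19]). That case already suffices for the next corollary.

**Corollary 2.6.** *For all increasing $f$ and $g$,*
$$\mathrm{add}(\mathcal I_f)\le\mathrm{add}(\mathcal I_{\mathrm{id}})\le\mathrm{cov}(\mathcal I_g)\qquad\text{and}\qquad\mathrm{non}(\mathcal I_g)\le\mathrm{cof}(\mathcal I_{\mathrm{id}})\le\mathrm{cof}(\mathcal I_f).$$
*Consequently:*

(a) *If $\mathrm{non}(\mathcal I_g)$ takes continuum many values, then $\mathrm{cof}(\mathcal I_f)=\mathfrak c$ for every $f$.*

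(b) *If $\mathrm{add}(\mathcal I_f)$ takes continuum many values, then $\mathfrak c$ is weakly inaccessible.*

*Proof.* The inequalities follow from Corollary 2.5 and $\mathcal I_g\subseteq\mathcal I_{\mathrm{id}}$. A set of $\mathfrak c$ many cardinals has supremum at least $\mathfrak c$, which gives (a). In (b), it follows that $\mathfrak c=\mathrm{add}(\mathcal I_{\mathrm{id}})$ is regular and has $\mathfrak c$ many cardinals below it. $\square$

## 3. A Single Iterand

We use a familiar localisation forcing (cf. [BM14, CM19]). In this section, either $b,h\in\omega^\omega$ with $b\ge1$ and $h$ non-decreasing and unbounded, or both $b$ and $h$ are constantly $\omega$.

**Definition 3.1.** Let $\bar x=\langle x_u\mid u\in M\rangle$ be a family in $\prod b$. A condition of $\mathbb L_{b,h}(\bar x)$ is a pair $(s,F)$, where

- the *stem* $s$ is a finite sequence of finite sets $s(k)\subseteq b(k)$ with $|s(k)|\le h(k)$, and
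- the *side condition* $F\subseteq M$ is finite with $|F|\le h(|s|)$.

We let $(s',F')\le(s,F)$ if $s\subseteq s'$, $F\subseteq F'$ and $x_u(k)\in s'(k)$ whenever $u\in F$ and $|s|\le k<|s'|$.

Only the order depends on the reals $x_u$; the set of conditions depends on $M$ alone. When $b=h=\omega$, finitely many conditions with the same stem always have a common extension. If in addition $M=\varnothing$, the poset is Cohen forcing.

**Lemma 3.2.** *The poset $\mathbb L_{b,h}(\bar x)$ is $\sigma$-linked. The union $\varphi$ of the stems in a generic filter localises every $x_u$. A condition $(s,F)$ lies in that filter iff $s\subseteq\varphi$ and $x_u(k)\in\varphi(k)$ for all $u\in F$ and $k\ge|s|$.*

*Proof.* The stem of $(s,F)$ can be prolonged indefinitely with the entries $\{x_u(k)\mid u\in F\}$. Hence any $u$ can be added to the side condition, and the conditions with $2|F|\le h(|s|)$ are dense. Two of these with the same stem are compatible.

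The criterion is clearly necessary. If $(s,F)$ satisfies it and $(s',F')$ is in the filter, then $(\varphi{\restriction}n,F\cup F')$ extends both for large $n$. By genericity, $(s,F)$ is in the filter. $\square$

**Lemma 3.3** (linkedness). *Let $b,h\in\omega^\omega$. Let $(s,F_j)$, for $j\in J$, be conditions whose side conditions have a common size at most $m$, and let $n\ge|s|$. Then $J$ splits into at most $(\prod_{k<n}b(k))^m$ classes such that, for every subset $J'$ of a class with $m|J'|\le h(n)$, the conditions indexed by $J'$ have a common extension.*

*Proof.* Enumerate each $F_j$, and classify $j$ by the tuple $\langle x_u{\restriction}n\mid u\in F_j\rangle$. Prolong $s$ to length $n$ with the entries $\{x_u(k)\mid u\in F_j\}$. Within a class, the resulting stem $s'$ does not depend on $j$. Then $(s',\bigcup_{j\in J'}F_j)$ is a common extension. $\square$

## 4. A Supply of Auxiliary Functions

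All parameters are cut out of three fixed functions, defined by $d(0):=2$ and
$$g(k):=2^{d(k)},\qquad a(k):=2^{g(k)^2},\qquad d(k+1):=4^{a(k)}.$$
For all $k$ we have $\sum_{j\le k}d(j)\le2d(k)$, $\prod_{j\le k}a(j)\le a(k)^2\le a(k+1)$ and $2g(k)\le g(k+1)$. For fixed $m$ and all large $k$,
$$g(k)\ge(2d(k))^m,\qquad d(k+1)\ge a(k)^m,\qquad d(k+1)\ge m2^{a(k)}.\tag{4.1}$$

For infinite $X\subseteq\omega$, define the increasing function
$$f_X(n):=n+\min\{g(k)\mid k\in X,\ g(k)>n\}.$$
Let $a_X$ and $d_X$ be the restrictions of $a$ and $d$ to $X$. They are regarded as members of $\omega^\omega$ via the increasing enumeration of $X$. The next lemma is a version of the connections in [KO14], [KM22, Lemma 2.4] and [CKM24, Lemma 2.9].

**Lemma 4.1.** $\mathfrak v^\forall_{a_X,d_X}\le\mathrm{cov}(\mathcal I_{f_X})\le\mathfrak c^\exists_{a_X,d_X}$ *and* $\mathfrak v^\exists_{a_X,d_X}\le\mathrm{non}(\mathcal I_{f_X})\le\mathfrak c^\forall_{a_X,d_X}$.

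*Proof.* First view $a(k)$ as the set of strings of length $g(k)^2$. Given $\psi\in\mathcal S(a_X,d_X)$, which we may assume has non-empty entries, let $\sigma$ list the sets $\psi(k)$, $k\in X$, in order. The members of $\psi(k)$ are listed at places $i<2d(k)$. For fixed $m$ and large $k$, these places satisfy $i^m<g(k)$, so $f_X(i^m)<2g(k)\le|\sigma(i)|$. Thus $[\sigma]_\infty\in\mathcal I_{f_X}$. This set contains every $y$ such that $\langle y{\restriction}g(k)^2\mid k\in X\rangle\in^\infty\psi$, which gives the two inequalities involving anti-localisation cardinals.

Now view $a(k)$ as the set of $g(k)$-tuples of strings of length $g(k)$. Given $\sigma$ with $\mathrm{ht}_\sigma\gg f_X$, let $x_\sigma(k)$ consist of the strings $\sigma(i)$, $i<g(k)$, cut or padded to length $g(k)$. Given $\varphi\in\mathcal S(a_X,d_X)$, at most $d(k)g(k)$ strings occur in the tuples in $\varphi(k)$. If $k^-<k$ are consecutive in $X$, then $2^{g(k)-g(k^-)}>d(k)g(k)$. So we can build $y\in2^\omega$ such that $y{\restriction}g(k)$ is none of these strings, for every $k\in X$ but the first.

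For large $k$ and $g(k^-)\le i<g(k)$ we have $|\sigma(i)|\ge f_X(i)\ge g(k)$. Hence $x_\sigma\in^*\varphi$ implies $y\notin[\sigma]_\infty$, which gives the other two inequalities. $\square$

For the rest of this section, let $A$ and $C$ be disjoint sets of size at most $\mathfrak c$, and let $t\colon A\to C$. The members of $A$ will control additivity and cofinality, and those of $C$ covering and uniformity.

**Definition 4.2.** Choose distinct $r_\tau\in2^\omega$ for $\tau\in A\cup C$, and put
$$Y_\tau:=\Big\{2^n+\sum_{j<n}r_\tau(j)2^j\ \Big|\ n<\omega\Big\}.$$
These sets are coinfinite and pairwise almost disjoint, and each meets every interval $(k,4k)$ with $k\ge1$. Let $e_0:=1$, $e_{n+1}:=4^{n+1}(e_n+1)$ and $W_n:=[e_n,e_{n+1})$. For $\alpha\in A$, let
$$X_\alpha:=Y_{t(\alpha)}\smallsetminus\bigcup_{n\in Y_\alpha}W_n,\qquad f_\alpha:=f_{X_\alpha},\qquad a_\alpha:=a_{X_\alpha},\qquad d_\alpha:=d_{X_\alpha}.$$
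Each $X_\alpha$ is infinite, since each $W_n$ meets $Y_{t(\alpha)}$. Finally, define $(b_\tau,h_\tau)$ as follows.

- For $\tau\in A$, let $(b_\tau,h_\tau):=(2^{f_\tau},\mathrm{id})$.
- For $\tau\in C$, let $h_\tau(k):=d(\min(Y_\tau\smallsetminus k))$. Let $b_\tau(k):=a(k)$ if $k\in Y_\tau$, and $b_\tau(k):=1$ otherwise.

Call a family of conditions in a poset $\mathbb L_{b_\tau,h_\tau}(\bar x)$ *$m$-uniform of type $\tau$* if they share a stem of length at most $m$ and their side conditions have a common size at most $m$. In the next two lemmata, "sufficiently large" depends only on $m$. In particular, both lemmata apply in every forcing extension.

**Lemma 4.3.** *Fix $m\geq1$ and let $k$ be sufficiently large. Assume that $\tau\in C$, or that $\tau\in A$ and $X_\tau$ meets $(k,4k)$. Then every $m$-uniform family of type $\tau$ indexed by a set of size $d(4k)$ has a subfamily with $d(k)$ indices and a common extension.*

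*Proof.* If $\tau\in C$, let $n:=k+1$. Then $\prod_{j<n}b_\tau(j)\le a(k)^2\le a(4k-1)$.

If $\tau\in A$, let $n:=g(k)$ and pick $k'\in X_\tau\cap(k,4k)$. Then $f_\tau(j)\le2g(k')$ for $j<n$, so
$$\prod_{j<n}b_\tau(j)\le2^{2g(k)g(k')}\le a(k')\le a(4k-1).$$

In both cases $h_\tau(n)\ge md(k)$, and $d(4k)\ge a(4k-1)^md(k)$ by (4.1). Apply Lemma 3.3 and the pigeonhole principle. $\square$

Call $J\subseteq[a(k)]^{\le d(k)}$ *$L$-large* if every subset of $a(k)$ of size at most $L$ is contained in a member of $J$. This is the norm used in [KM22].

**Lemma 4.4.** *Fix $m\geq1$, let $k$ be sufficiently large, and put $\rho:=a(k-1)^{2m}$. Assume that $\tau\in C$ and $k\notin Y_\tau$. Then every $m$-uniform family of type $\tau$ indexed by a $\rho L$-large set $J\subseteq[a(k)]^{\le d(k)}$ has a subfamily with an $L$-large index set and a common extension.*

*Proof.* Apply Lemma 3.3 with $n:=k$. There are at most $\rho$ classes. Each class has a common extension, because $m|J|\le m2^{a(k)}\le d(k+1)\le h_\tau(k)$.

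As in [KM22, Lemma 3.10], some class is $L$-large. Otherwise, choose for each class a set of size at most $L$ that is contained in none of its members. The union of these sets has size at most $\rho L$ and is contained in no member of $J$. $\square$

## 5. All Four at Once

Fix cardinals as in the Main Theorem. Let $t(\alpha):=(\eta_\alpha,\kappa_\alpha)$ and $C:=\{t(\alpha)\mid\alpha\in A\}$, which we may assume is disjoint from $A$. For $\tau=(\eta,\kappa)\in C$, put $\theta_\tau:=\eta$ and $\lambda_\tau:=\kappa$. Note that $|C|\le\lambda_\alpha$ for each $\alpha\in A$, since $C$ consists of pairs of cardinals $\le\lambda_\alpha$.

We add two further *types*, $\mathsf h$ (Hechler) and $\mathsf c$ (Cohen). For both, $b_\tau=h_\tau=\omega$. Put $\theta_{\mathsf h}:=\lambda_{\mathsf h}:=\nu$.

Choose pairwise disjoint sets $K_\tau$ of size $\lambda_\tau$ for $\tau\in A\cup C$, and let $K$ be their union. The *scope* of a type is
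$$\mathrm{sc}(\tau):=K_\tau\ \ (\tau\in C),\qquad\mathrm{sc}(\alpha):=K_\alpha\cup\bigcup_{\tau\in C}K_\tau\ \ (\alpha\in A),\qquad\mathrm{sc}(\mathsf h):=\varnothing.$$
In the ground model, define
$$\mathcal B:=\{B\in[K]^{<\nu}\mid\forall\tau\in A\cup C\colon|B\cap K_\tau|<\theta_\tau\},\qquad\mathcal B_\tau:=\{B\in\mathcal B\mid B\subseteq\mathrm{sc}(\tau)\}.$$
By the hypotheses, $|\mathcal B_\tau|\le\lambda_\tau$, the family $\mathcal B$ is closed under countable unions, and $\mathcal B_\tau$ is closed under unions of fewer than $\theta_\tau$ sets. Hence, in every ccc extension:

$(\ast)$ countably many members of $\mathcal B$ are contained in a single member of $\mathcal B$, and fewer than $\theta_\tau$ members of $\mathcal B_\tau$ are contained in a single member of $\mathcal B_\tau$.

Now add $\mu$ Cohen reals, so that $\mathfrak c=\mu$, and fix parameters as in Definition 4.2. From here on we work in this extension, keeping the old $\mathcal B$ and $\mathcal B_\tau$.

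**Definition 5.1.** The set $I$ of *coordinates* consists of the quadruples

- $(0,\mathsf c,\{\xi\},z)$ with $\xi\in K$ and $z\in\mathbb Z$, and
- $(\ell,\tau,B,z)$ with $0<\ell<\nu$, $\tau\in A\cup C\cup\{\mathsf h\}$, $B\in\mathcal B_\tau$ and $z\in\mathbb Z$.

The first three entries of $i\in I$ are its *level* $\ell_i$, its *type* $\tau_i$ and its *label* $B_i$. If $\ell_i>0$, the *memory* of $i$ is
$$\mathrm{mem}(i):=\{j\in I\mid\ell_j<\ell_i\text{ and }B_j\cap\mathrm{sc}(\tau_i)\subseteq B_i\}.$$

Let $\Sigma:=([\omega]^{<\aleph_0})^\omega$. A *term* is a pair $u=(S,\Phi)$, where $S\subseteq I$ is countable (the *support* of $u$) and $\Phi$ is a Borel function from $\Sigma^S$ to $\omega^\omega$ or to $\Sigma$. Put $B(u):=\bigcup_{j\in S}B_j$. Let $M_i:=\varnothing$ if $\ell_i=0$. Otherwise, let $M_i$ be the set of terms with support in $\mathrm{mem}(i)$ and values in $\prod b_{\tau_i}$.

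Let $\mathbb P=\mathbb P_\nu$ be the finite support iteration whose $\ell$-th iterand is the finite support product of the posets
$$\dot{\mathbb Q}_i:=\mathbb L_{b_{\tau_i},h_{\tau_i}}(\langle\dot x_u\mid u\in M_i\rangle)\qquad(\ell_i=\ell).$$
Here $\dot\varphi_j$ names the generic slalom at $j$, and $\dot x_u:=\Phi(\langle\dot\varphi_j\mid j\in S\rangle)$ for $u=(S,\Phi)$.

The underlying set of $\dot{\mathbb Q}_i$ does not depend on the generic filter. So we may take a condition to be a finite partial function $p$ on $I$ whose values are actual pairs $(s,F)$. Then $q\le p$ iff $\operatorname{dom}p\subseteq\operatorname{dom}q$ and $q{\restriction}\ell_i\Vdash q(i)\le p(i)$ for all $i\in\operatorname{dom}p$, where $q{\restriction}\ell$ is the part of $q$ at levels below $\ell$. Finite support products of $\sigma$-linked posets are Knaster, so $\mathbb P$ is ccc.

**Lemma 5.2** (reading of names). *Let $Z$ be a non-empty closed subset of $\omega^\omega$ or of $\Sigma$. Every name for a member of $Z$ is forced to equal $\dot x_u$ for some term $u$ with values in $Z$.*

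*Proof.* By Lemma 3.2, whether $p$ belongs to the generic filter is a Borel property of countably many $\dot\varphi_j$, namely those with $j$ in $\operatorname{dom}p$ or in the support of a term occurring in $p$. A real is decided by countably many countable antichains, so it is a Borel function of countably many $\dot\varphi_j$. Where this function leaves $Z$, replace its value by a fixed member of $Z$. $\square$

**Lemma 5.3.** *The poset $\mathbb P$ forces $\mathfrak c=\mu$, $\mathrm{add}(\mathcal M)=\mathrm{cof}(\mathcal M)=\nu$, and $\theta_\tau\le\mathfrak v^\forall_{b_\tau,h_\tau}$ and $\mathfrak c^\forall_{b_\tau,h_\tau}\le\lambda_\tau$ for all $\tau\in A\cup C$.*

*Proof.* There are $\mu$ many terms, so $\mathfrak c=\mu$.

Let $\tau\in A\cup C\cup\{\mathsf h\}$. In the extension, take fewer than $\theta_\tau$ members of $\prod b_\tau$ and represent them by terms. The levels in their supports are bounded by some $\ell$ with $0<\ell<\nu$. By $(\ast)$, some $B\in\mathcal B_\tau$ contains $B(u)\cap\mathrm{sc}(\tau)$ for each of these terms $u$. So all the terms belong to $M_i$ for $i:=(\ell+1,\tau,B,0)$, and $\varphi_i$ localises all the given reals. There are at most $\lambda_\tau$ coordinates of type $\tau$, which gives both bounds.

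For $\tau=\mathsf h$, the same argument yields $\mathfrak b=\mathfrak d=\nu$. The Cohen reals added at limit stages give $\mathrm{non}(\mathcal M)\le\nu\le\mathrm{cov}(\mathcal M)$. Hence $\mathrm{add}(\mathcal M)=\mathrm{cof}(\mathcal M)=\nu$. $\square$

The opposite bounds rest on the symmetry of $\mathbb P$. Let $\pi$ be a permutation of $I$ that changes only last entries. It preserves levels, types and labels, and hence memories. So it acts on terms by renaming variables, and on conditions by $(\pi p)(\pi i):=(s,\pi[F])$, where $p(i)=(s,F)$. By induction on $\ell$, this action is an automorphism of $\mathbb P_\ell$ which sends $\dot\varphi_j$ to $\dot\varphi_{\pi j}$ and $\dot x_u$ to $\dot x_{\pi u}$.

For $\xi\in K$, let $i_\xi:=(0,\mathsf c,\{\xi\},0)$. Call a coordinate $i$ *$\xi$-critical* if $\tau_i\in A\cup C$ and $\xi\notin\mathrm{sc}(\tau_i)$.

**Lemma 5.4** (copying and amalgamation). *Let $u$ be a term, $\xi\in K\smallsetminus B(u)$, and $p\in\mathbb P$ with $i_\xi\in\operatorname{dom}p$. Let $m\geq1$ bound the lengths of the stems and the sizes of the side conditions in $p$. List the $\xi$-critical members of $\operatorname{dom}p$ as $i_1,\dots,i_r$, with non-decreasing levels. Let $J$ be a finite set, and assume:*

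(i) *For $j\in J$, the condition $p_j\le p$ differs from $p$ only at $i_\xi$, and forces a statement $\Psi_j(\dot x_u)$ whose other parameters are in the ground model.*

(ii) *$\mathcal L_0,\dots,\mathcal L_r$ are families of non-empty subsets of $J$, with $J\in\mathcal L_0$.*

(iii) *For $1\le v\le r$, it is forced that every $m$-uniform family in $\dot{\mathbb Q}_{i_v}$ indexed by a member of $\mathcal L_{v-1}$ has a subfamily which is indexed by a member of $\mathcal L_v$ and has a common extension.*

*Then, for some $J^*\in\mathcal L_r$, a single condition forces $\Psi_j(\dot x_u)$ for all $j\in J^*$.*

*Proof.* Let $I_\xi:=\{i\in I\mid\xi\in B_i\}$. For $j\in J$, let $\pi_j$ add an integer $z_j$ to the last entry of each member of $I_\xi$ and fix all other coordinates. Choose the $z_j$ so that the finite sets $\pi_j[I_\xi\cap\operatorname{dom}p]$ are pairwise disjoint. Put $q_j:=\pi_jp_j$. The support of $u$ misses $I_\xi$, so $\pi_ju=u$ and $q_j\Vdash\Psi_j(\dot x_u)$.

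The domains of the $q_j$ form a $\Delta$-system with root $R:=\operatorname{dom}p\smallsetminus I_\xi$. A coordinate $i\in R$ falls under one of four cases.

1. If $\tau_i=\mathsf c$, then $q_j(i)=p(i)$ for all $j$, since the side condition is empty.
2. If $\tau_i=\mathsf h$, then the $q_j(i)$ share a stem. The union of their side conditions gives a common extension.
3. If $\tau_i\in A\cup C$ and $\xi\in\mathrm{sc}(\tau_i)$, then $\xi\notin B_i$ implies $\mathrm{mem}(i)\cap I_\xi=\varnothing$. So each $\pi_j$ fixes every term in $M_i$, and $q_j(i)=p(i)$ for all $j$.
4. If $i$ is $\xi$-critical, then $\langle q_j(i)\mid j\in J\rangle$ is $m$-uniform.

We build a condition $q$ by going through the finite set $\bigcup_j\operatorname{dom}q_j$ in order of non-decreasing level, meeting $i_1,\dots,i_r$ in the listed order. Along the way we choose sets $J=J_0\supseteq\dots\supseteq J_r$ with $J_v\in\mathcal L_v$.

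At a coordinate outside $R$, copy the value of the only $q_j$ defined there. In cases 1–3, use the common extension just described. At $i_v$, use (iii) to strengthen the part of $q$ below level $\ell_{i_v}$ so that it decides a set $J_v\subseteq J_{v-1}$ in $\mathcal L_v$ and a common extension of $\{q_j(i_v)\mid j\in J_v\}$. Take this extension as $q(i_v)$. The strengthening affects only levels that have already been dealt with, so it preserves the earlier steps.

At the end, $q\le q_j$ for all $j\in J^*:=J_r$. $\square$

Write $\dot c_\xi:=\dot\varphi_{i_\xi}$. For $\xi\in K_\alpha$ with $\alpha\in A$, define $\dot y_\xi\in\prod2^{f_\alpha}$ by $\dot y_\xi(n):=j$ if $\dot c_\xi(n)=\{j\}$ with $j<2^{f_\alpha(n)}$, and $\dot y_\xi(n):=0$ otherwise. For $\xi\in K_\tau$ with $\tau\in C$, define $\dot\psi_\xi(k):=\dot c_\xi(k)$ if this set belongs to $[a(k)]^{\le d(k)}$, and $\dot\psi_\xi(k):=\varnothing$ otherwise.

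**Lemma 5.5.** *Let $\alpha\in A$.*

(a) *If $u$ is a term with values in $\mathcal S(2^{f_\alpha},\mathrm{id})$ and $\xi\in K_\alpha\smallsetminus B(u)$, then $\mathbb P$ forces that $\dot x_u$ does not localise $\dot y_\xi$.*

(b) *If $u$ is a term with values in $\prod_{k\in X_\alpha}a(k)$ and $\xi\in K_{t(\alpha)}\smallsetminus B(u)$, then $\mathbb P$ forces that $\dot x_u(k)\in\dot\psi_\xi(k)$ for infinitely many $k\in X_\alpha$.*

*Proof.* In either part, suppose that some $p$ forces the contrary, and decides a point from which on the contrary holds. We may assume $i_\xi\in\operatorname{dom}p$. Take $m$ and $i_1,\dots,i_r$ as in Lemma 5.4.

(a) The types of $i_1,\dots,i_r$ lie in $(A\smallsetminus\{\alpha\})\cup C$. Choose a large $n\in Y_\alpha$ with $n\ge r$ such that $n\notin Y_\beta$ for every $\beta\in A$ among these types. Put
$$N:=g(e_n),\qquad k_v:=4^{r-v}(e_n+1)\quad(v\le r),\qquad J:=d(k_0).$$
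Since $X_\alpha$ misses $W_n$ and $k_0\le e_{n+1}$, we have $f_\alpha(N)\ge g(e_{n+1})\ge d(k_0)$. For $j\in J$, prolong the stem of $p$ at $i_\xi$ so that its $N$-th entry is $\{j\}$. The resulting condition $p_j$ forces $\dot y_\xi(N)=j$, and hence $j\in\dot x_u(N)$.

Let $\mathcal L_v$ consist of the subsets of $J$ of size $d(k_v)$. For $1\le v\le r$, we have $4k_v=k_{v-1}$ and $(k_v,4k_v)\subseteq W_n$. If $\tau_{i_v}=\beta\in A$, then $X_\beta\cap W_n=Y_{t(\beta)}\cap W_n$, so $X_\beta$ meets $(k_v,4k_v)$. Thus Lemma 4.3 gives hypothesis (iii) of Lemma 5.4.

We obtain a condition forcing that $\dot x_u(N)$ has at least $d(e_n+1)>N$ elements. This is impossible.

(b) The set $K_{t(\alpha)}$ lies in the scope of every member of $A$, so the types of $i_1,\dots,i_r$ lie in $C\smallsetminus\{t(\alpha)\}$. Choose a large $k\in X_\alpha\subseteq Y_{t(\alpha)}$ which belongs to none of the sets $Y_{\tau_{i_v}}$. Put $\rho:=a(k-1)^{2m}$ and $J:=[a(k)]^{\le d(k)}$. For $E\in J$, prolong the stem of $p$ at $i_\xi$ so that its $k$-th entry is $E$. The resulting condition $p_E$ forces $\dot x_u(k)\notin E$.

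Let $\mathcal L_v$ consist of the $\rho^{r-v}$-large subsets of $J$. By (4.1), $d(k)\ge\rho^r$, so $J\in\mathcal L_0$. Lemma 4.4 gives hypothesis (iii) of Lemma 5.4.

We obtain a $1$-large set $J^*$ and a condition forcing $\dot x_u(k)\notin\bigcup J^*=a(k)$. This is impossible. $\square$

*Proof of the Main Theorem.* The poset consists of adding $\mu$ Cohen reals and then forcing with $\mathbb P$. Work in the final extension and fix $\alpha\in A$. By $(\ast)$, we have $|B(u)\cap K_\tau|<\theta_\tau$ for every term $u$ and every $\tau\in A\cup C$.

**Additivity and cofinality.** By Lemmata 5.2 and 5.5 (a), each member of $\mathcal S(2^{f_\alpha},\mathrm{id})$ localises $y_\xi$ for fewer than $\theta_\alpha$ indices $\xi\in K_\alpha$. Since $\theta_\alpha$ is regular and $|K_\alpha|=\lambda_\alpha\geq\theta_\alpha$, this gives $\mathfrak v^\forall_{2^{f_\alpha},\mathrm{id}}\le\theta_\alpha$ and $\mathfrak c^\forall_{2^{f_\alpha},\mathrm{id}}\ge\lambda_\alpha$. By Lemma 5.3, equality holds in both, and $\mathfrak b=\mathfrak d=\nu$. Theorem 1.4 now yields $\mathrm{add}(\mathcal I_{f_\alpha})=\theta_\alpha$ and $\mathrm{cof}(\mathcal I_{f_\alpha})=\lambda_\alpha$.

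**Covering and uniformity.** By Lemmata 5.2 and 5.5 (b), each $x\in\prod a_\alpha$ satisfies $x\in^\infty\psi_\xi{\restriction}X_\alpha$ for all but fewer than $\eta_\alpha$ indices $\xi\in K_{t(\alpha)}$. Hence $\mathfrak c^\exists_{a_\alpha,d_\alpha}\le\eta_\alpha$ and $\mathfrak v^\exists_{a_\alpha,d_\alpha}\ge\kappa_\alpha$.

Since $X_\alpha\subseteq Y_{t(\alpha)}$, we have $\mathbf{Lc}(a_\alpha,d_\alpha)\preceq_{\mathrm T}\mathbf{Lc}(b_{t(\alpha)},h_{t(\alpha)})$. So Lemma 5.3 gives $\mathfrak v^\forall_{a_\alpha,d_\alpha}\ge\eta_\alpha$ and $\mathfrak c^\forall_{a_\alpha,d_\alpha}\le\kappa_\alpha$. Both chains in Lemma 4.1 therefore collapse to the required values. $\square$

**Corollary 5.6.** *Assume GCH, and let $\langle(\theta_\alpha,\eta_\alpha,\kappa_\alpha,\lambda_\alpha)\mid\alpha\in A\rangle$ be a non-empty family of quadruples of regular uncountable cardinals. The following are equivalent.*

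(a) *In some ccc extension, $\mathrm{non}(\mathcal M)\le\mathrm{cov}(\mathcal M)$ and each quadruple equals $(\mathrm{add}(\mathcal I_f),\mathrm{cov}(\mathcal I_f),\mathrm{non}(\mathcal I_f),\mathrm{cof}(\mathcal I_f))$ for some $f$.*

(b) *$\theta_\alpha\le\eta_\beta\le\kappa_\gamma\le\lambda_\delta$ for all $\alpha,\beta,\gamma,\delta\in A$.*

*Proof.* Given (a), use Corollary 2.6 and the known inequalities $\mathrm{cov}(\mathcal I_f)\le\mathrm{non}(\mathcal M)$ and $\mathrm{cov}(\mathcal M)\le\mathrm{non}(\mathcal I_f)$ (see [CM19]). Given (b), apply the Main Theorem with $\nu:=\min_\alpha\kappa_\alpha$. $\square$

**Corollary 5.7.** *Assume GCH and let $\chi$ be any cardinal. Each of the following holds in some ccc extension.*

(a) *$\mathrm{cof}(\mathcal I_f)$ takes continuum many values, and each of $\mathrm{add}(\mathcal I_f)$, $\mathrm{cov}(\mathcal I_f)$ and $\mathrm{non}(\mathcal I_f)$ takes at least $\chi$ values.*

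(b) *$\mathrm{non}(\mathcal I_f)$ takes continuum many values, and each of $\mathrm{add}(\mathcal I_f)$ and $\mathrm{cov}(\mathcal I_f)$ takes at least $\chi$ values.*

*Moreover, "$\mathrm{add}(\mathcal I_f)$ takes continuum many values" is equiconsistent with the existence of an inaccessible cardinal.*

*Proof.* Choose $\chi$ many regular uncountable values for the $\theta_\alpha$, then $\chi$ many larger regular values for the $\eta_\alpha$, and a regular $\nu$ above them all. Let $\mu=\aleph_\mu>\nu$ have cofinality $\nu$, and let $|A|=\mu$.

For (a), let the $\kappa_\alpha$ run through the first $\chi$ regular cardinals above $\nu$, and the $\lambda_\alpha$ through all larger regular cardinals below $\mu$. For (b), let the $\kappa_\alpha$ run through all regular cardinals between $\nu$ and $\mu$, and put $\lambda_\alpha:=\mu$.

If $\nu$ is inaccessible, let the $\theta_\alpha$ run through the regular uncountable cardinals below $\nu$, and let all other cardinals, including $\mu$, be $\nu$. Conversely, by Corollary 2.6 (b), continuum many additivity numbers make $\mathfrak c$ inaccessible in $L$. $\square$

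By Corollary 2.6 (a), the cofinality numbers in Corollary 5.7 (b) are necessarily all equal.

## 6. Open Questions

Our iteration forces $\mathrm{non}(\mathcal M)\le\mathrm{cov}(\mathcal M)$, so every covering number lies below every uniformity number. We have not determined which patterns are possible without this restriction. Two test cases follow.

**Question C.** *Can $\mathrm{cov}(\mathcal I_f)$ take continuum many values while $\mathrm{cof}(\mathcal I_f)$ takes infinitely many?*

This would require $\mathfrak d<\mathrm{non}(\mathcal M)=\mathfrak c$. In view of Theorem 1.4, a natural approach is to look for lim inf creatures, in the manner of [CKM24], which keep $\mathfrak c^\forall_{2^f,\mathrm{id}}$ small.

**Question D.** *Can $\mathrm{cov}(\mathcal I_f)$ and $\mathrm{non}(\mathcal I_f)$ both take continuum many values while $\mathrm{add}(\mathcal I_f)$ takes infinitely many?*

This would require both $\mathfrak b>\aleph_\omega$ and $\mathrm{cov}(\mathcal M)<\mathrm{non}(\mathcal M)$. Neither the method used here nor $\omega^\omega$-bounding forcing over a model of CH can produce that combination.

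## References

[BM14] J. Brendle and D. A. Mejía, *Rothberger gaps in fragmented ideals*, Fund. Math. 227 (2014), 35–68.

[CKM24] M. A. Cardona, L. D. Klausner and D. A. Mejía, *Continuum many different things: localisation, anti-localisation and Yorioka ideals*, Ann. Pure Appl. Logic 175 (2024), 103453. arXiv:2110.11614.

[CM19] M. A. Cardona and D. A. Mejía, *On cardinal characteristics of Yorioka ideals*, Math. Log. Q. 65 (2019). arXiv:1703.08634.

[GKMS21] M. Goldstern, J. Kellner, D. A. Mejía and S. Shelah, *Preservation of splitting families and cardinal characteristics of the continuum*, Israel J. Math. 246 (2021). arXiv:2007.13500.

[GS93] M. Goldstern and S. Shelah, *Many simple cardinal invariants*, Arch. Math. Logic 32 (1993), 203–221.

[KM22] L. D. Klausner and D. A. Mejía, *Many different uniformity numbers of Yorioka ideals*, Arch. Math. Logic 61 (2022). arXiv:1805.11005.

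[KO08] S. Kamo and N. Osuga, *The cardinal coefficients of the ideal $\mathcal I_f$*, Arch. Math. Logic 47 (2008), 653–671.

[KO14] S. Kamo and N. Osuga, *Many different covering numbers of Yorioka's ideals*, Arch. Math. Logic 53 (2014), 43–56.

[MS00] H. Mildenberger and S. Shelah, *Changing cardinal characteristics without changing $\omega$-sequences or cofinalities*, Ann. Pure Appl. Logic 106 (2000). arXiv:math/9901096.

[She00] S. Shelah, *Covering of the null ideal may have countable cofinality*, Fund. Math. 166 (2000), 109–136.

[Yor02] T. Yorioka, *The cofinality of the strong measure zero ideal*, J. Symbolic Logic 67 (2002), 1373–1384.
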